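\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\title{Uniqueness of the image-of-$J$ spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P42, 55Q50, 55T15}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Map}{Map}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\from}{\leftarrow}
\newcommand{\longfrom}{\longleftarrow}
\newcommand{\longto}{\longrightarrow}

\begin{document}

\begin{abstract}
We prove, at every prime~$p$, that the connective image-of-$J$ spectrum
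is determined among bounded below $p$-complete spectra by its mod~$p$
cohomology as a module over the Steenrod algebra.  The main step is to
attach a $2$-extension to any spectrum with this cohomology, and to
identify it by means of a theorem of Bruner and Rognes on the Adams
$d_2$-differential.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, write $H^*$ for cohomology with coefficients
in~$\bF_p$, and let $A$ be the mod~$p$ Steenrod algebra.  Let
\begin{equation} \label{eq:j}
j \longto k \overset{\psi}\longto k' \longto \Sigma j
\end{equation}
be the homotopy cofiber sequence of $p$-complete spectra that defines
the connective image-of-$J$ spectrum.  For $p=2$ we have $k = ko$ and
$k' = \Sigma^4 ksp$, and $\psi$ lifts $\psi^3-1$.  For $p$ odd, $k = \ell$
is the Adams summand, $k' = \Sigma^{2p-2} \ell$, and $\psi$ lifts
$\psi^r-1$ for a topological generator $r$ of~$\bZ_p^\times$.  By work of
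Davis~\cite{Dav75} and Rognes~\cite{Rog03} there is an exact sequence of
$A$-modules
\begin{equation} \label{eq:2ext}
0 \from C \longfrom H^*(k) \overset{\psi^*}\longfrom H^*(k')
	\longfrom K \from 0 \,,
\end{equation}
where
\begin{align*}
C &= A/\!/A(2) \,, &
K &= \Sigma^8 A/A(Sq^1, Sq^7, Sq^4 Sq^6 + Sq^6 Sq^4)
	&& \text{for $p=2$,} \\
C &= A/\!/A(1) \,, &
K &= \Sigma^{2p(p-1)} A/\!/A(1)
	&& \text{for $p$ odd.}
\end{align*}
Here $A(2)$ is generated by $Sq^1$, $Sq^2$ and $Sq^4$, and for $p$ odd
$A(1)$ is generated by the Bockstein and~$P^1$.

We call a spectrum $X$ \emph{admissible} if it is bounded below and
$p$-complete, and comes with a short exact sequence of $A$-modules
\begin{equation}
0 \from \Sigma^{-1} K \overset{q}\longfrom H^*(X)
	\overset{i}\longfrom C \from 0 \,.
	\tag{$E_X$}
\end{equation}
No assumption is made about the class of this extension, and $X$ is not
assumed to have a product.  The spectrum $j$ is admissible, and hence so
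is any bounded below $p$-complete spectrum whose cohomology is isomorphic
to~$H^*(j)$.  Our main result says that there are no other examples.
We write $S$ for the $p$-complete sphere.

\begin{theorem} \label{thm:unique}
Every admissible spectrum $X$ is equivalent to~$j$.  More precisely,
$\pi_0(X) \cong \bZ_p$, and if $u \colon S \to X$ represents a generator,
then the space of extensions of the unit map $S \to j$ over~$u$ is
contractible, and each such extension is an equivalence $X \simeq j$.
\end{theorem}

The model for results of this kind is the work of Adams and
Priddy~\cite{AP76}, who recognized the spectra $bso$ and $bsu$ from
their cohomology in order to prove that $BSO$ and $BSU$ have unique
infinite deloopings at each prime.  Angeltveit and Lind~\cite{AL17} proved
that the $p$-complete spectra $BP\langle n \rangle$ are determined by
their cohomology, and Lee~\cite{Lee} treated the $p$-local case.  For
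these spectra the Adams spectral sequence collapses at~$E_2$, and the
equivalence is found by showing that a suitable isomorphism in cohomology
survives in an Adams spectral sequence for maps.

To our knowledge the corresponding problem for $j$ has remained open at
all primes.  It has a different character.  Bruner and Rognes~\cite{BR22}
showed that the Adams spectral sequence for $j$ has nonzero differentials
of every length $r\ge2$, and that most of its $E_2$-term does not reach
$E_3$.  Moreover, $j$ does not become complex orientable after smashing
with a nonzero finite complex with even cells~\cite{Car24}.
Theorem~\ref{thm:unique} implies that all of these differentials are
forced by the $A$-module $H^*(j)$.

Bruner and Rognes compute $d_2$ for $j$ from the
sequence~\eqref{eq:j}.  Their general theorem, recalled below as
Theorem~\ref{thm:BR}, expresses a part of the $d_2$-differential of a
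fiber as a Yoneda product with a $2$-extension.  Let
$\epsilon \in \Ext_A^{2,0}(C, K)$ be the class of~\eqref{eq:2ext}, and
for a finite spectrum $F$ let
$$
D_F \colon \Ext_A^{s,t}(\Sigma^{-1} K \otimes H^*(F), \bF_p)
	\longto \Ext_A^{s+2,t+1}(C \otimes H^*(F), \bF_p)
$$
be the Yoneda product with $\epsilon \otimes H^*(F)$.  An admissible
spectrum is not given with a map to~$k$.  It does map to the
Eilenberg--MacLane spectrum, and this suffices to produce a $2$-extension
of $C$ by~$K$.  We use the theorem of Bruner and Rognes first to prove
that this $2$-extension is nontrivial, and then to compute~$d_2$.

\begin{theorem} \label{thm:d2}
Let $X$ be admissible.  There is a unit $c \in \bF_p^\times$ such that,
for each finite spectrum~$F$, the composite
\begin{multline*}
\Ext_A^{s,t}(\Sigma^{-1} K \otimes H^*(F), \bF_p)
	\overset{q^*}\longto E_2^{s,t}(X \wedge F) \\
	\overset{d_2}\longto E_2^{s+2,t+1}(X \wedge F)
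	\overset{i^*}\longto \Ext_A^{s+2,t+1}(C \otimes H^*(F), \bF_p)
\end{multline*}
is equal to $\pm c D_F$.
\end{theorem}

When $F$ is the mod~$p$ Moore spectrum this determines the whole spectral
sequence, and we can then compare $X$ and $j$ through their
$K(1)$-localizations.  The following consequences are proved in
Section~\ref{sec:comparison}.

\begin{corollary} \label{cor:integral}
Let $X$ and $X'$ be bounded below spectra with finitely generated
homotopy groups.  Suppose that, for every prime~$p$, both have the
mod~$p$ cohomology of the $p$-complete spectrum~$j$, as $A$-modules.
Then $X \simeq X'$.
\end{corollary}

\begin{corollary} \label{cor:rings}
Let $1 \le n \le \infty$.  Any two admissible $\mathbb{E}_n$-ring spectra
are equivalent as $\mathbb{E}_n$-ring spectra.
\end{corollary}

\begin{corollary} \label{cor:K}
For $p=2$ the module $K$ is not the cohomology of a bounded below spectrum.
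\end{corollary}

\begin{remark}
The analogous statement for the complex image-of-$J$ spectrum is false.
Let $p=2$ and let $ju$ be the fiber of the lift $ku \to \Sigma^2 ku$ of
$\psi^3-1$.  This lift sends the fundamental class to~$Sq^2$
\cite[Lem.~7.6]{AR05}, so $H^*(ju)$ is an extension of
$\Sigma^3 A/\!/A(1)$ by $A/\!/A(1)$, where now $A(1)$ is generated by
$Sq^1$ and~$Sq^2$.  Let $g_0$ and $g_3$ be the generators.  Then
$Sq^2 g_3 = 0$ because $H^5(ju) = 0$.  If $Sq^1 g_3 = Sq^4 g_0$, then
$Sq^2 Sq^2 g_3 = Sq^3 Sq^1 g_3 = Sq^7 g_0 \ne 0$, which is impossible.
Hence the extension splits, and $ju$ has the cohomology of
$ko \vee \Sigma^3 ko$.  These spectra are not equivalent, since
$\pi_2(ju) = 0$.
\end{remark}

In Section~\ref{sec:kappa} we construct the $2$-extension associated to
an admissible spectrum.  We prove that it is nontrivial in
Section~\ref{sec:two} for $p=2$ and in Section~\ref{sec:odd} for $p$ odd.
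Section~\ref{sec:modp} contains the calculation modulo~$p$, and
Section~\ref{sec:comparison} contains the proof of
Theorem~\ref{thm:unique}.

\section{The $2$-extension associated to a spectrum}
\label{sec:kappa}

We write $E_r^{s,t}(X)$ for the mod~$p$ Adams spectral sequence of~$X$,
and call $t-s$ the stem and $s$ the filtration.  We will use the
following result.

\begin{theorem}[{\cite[Thm.~1.1]{BR22}}] \label{thm:BR}
Let $X \to Y \overset{g}\to Z \to \Sigma X$ be a homotopy cofiber sequence
of spectra whose cohomology is bounded below and of finite type.  Let
$$
0 \from \Sigma^{-1} \ker(g^*) \overset{q}\longfrom H^*(X)
	\overset{i}\longfrom \cok(g^*) \from 0
$$
be the resulting short exact sequence.  Then
$$
i^* d_2 q^* \colon \Ext_A^{s,t}(\Sigma^{-1} \ker(g^*), \bF_p)
	\longto \Ext_A^{s+2,t+1}(\cok(g^*), \bF_p)
$$
is, up to sign, the Yoneda product with the class of the $2$-extension
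$$
0 \from \cok(g^*) \longfrom H^*(Y) \overset{g^*}\longfrom H^*(Z)
	\longfrom \ker(g^*) \from 0 \,.
$$
\end{theorem}

Bruner~\cite{Bru26} has applied this theorem when $Y$ and $Z$ are both
generalized Eilenberg--MacLane spectra.  We take only $Y$ to be of this
kind, so that $X$ can be prescribed.

\begin{definition}
Let $X$ be admissible, let $f \colon X \to H\bF_p$ represent the class
$i(1) \in H^0(X)$, and let $g \colon H\bF_p \to Z$ be the cofiber of~$f$.
Since $C$ is cyclic, the image of $f^* \colon A \to H^*(X)$ is $i(C)$.
Hence $i$ and $q$ identify $\cok(g^*)$ with $C$ and $\ker(g^*)$ with~$K$.
We let
$$
\kappa(X) \in \Ext_A^{2,0}(C, K)
$$
be the class of the $2$-extension
$0 \from C \from A \from H^*(Z) \from K \from 0$.
\end{definition}

\begin{lemma} \label{lem:line}
The group $\Ext_A^{2,0}(C, K)$ is one-dimensional, and is generated
by~$\epsilon$.
\end{lemma}

\begin{proof}
Write $C = A/\!/B$, with $B = A(2)$ for $p=2$ and $B = A(1)$ for $p$ odd.
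Let $m$ be the lowest degree in which $K$ is nonzero, so that $m = 8$ or
$m = 2p(p-1)$, and $K$ is one-dimensional in degree~$m$.  By change of
rings the group in question is $\Ext_B^{2,0}(\bF_p, K)$.  This is a
subquotient of the space of degree-preserving $B$-module homomorphisms
$P_2 \to K$, where $P_*$ is the minimal free $B$-module resolution
of~$\bF_p$.

The module $P_2$ has one generator in each of the degrees $2$, $4$, $5$
and~$8$ for $p=2$, and one in each of the degrees $2$, $4p-3$ and
$2p(p-1)$ for $p$ odd.  See \cite[Prop.~3.4, Prop.~5.4]{BR22}.  In both
cases exactly one generator has degree~$m$, and the others have lower
degree.  Hence the dimension is at most one.  Finally, $\epsilon \ne 0$
because the Yoneda product with $\epsilon$ is nonzero, by
\cite[Lem.~3.8, Lem.~5.8]{BR22}.
\end{proof}

\begin{proposition} \label{prop:kappa}
Let $X$ be admissible, and write $\kappa(X) = c \, \epsilon$ with
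$c \in \bF_p$.  Then $i^* d_2 q^* = \pm c D_F$ in the Adams spectral
sequence for $X \wedge F$, for each finite spectrum~$F$.  In particular,
if $\kappa(X) = 0$ then $d_2$ maps the subgroup
$\im(q^*) = \ker(i^*)$ of $E_2(X)$ into itself.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:BR} to
$X \wedge F \to H\bF_p \wedge F \to Z \wedge F$.  By the K{\"u}nneth
theorem the associated $2$-extension has class
$\kappa(X) \otimes H^*(F) = c \, (\epsilon \otimes H^*(F))$.
\end{proof}

\begin{lemma} \label{lem:unit}
An admissible spectrum $X$ is connective, with $\pi_0(X) \cong \bZ_p$.
If $u \colon S \to X$ represents a generator, then the cofiber of $u$ is
$6$-connected, and $u^* i \colon C \to \bF_p$ is a nonzero multiple of
the augmentation.
\end{lemma}

\begin{proof}
In degrees below~$7$ the cohomology of $X$ is $\bF_p$, concentrated in
degree~$0$.  A bounded below $p$-complete spectrum whose mod~$p$ homology
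vanishes below degree~$n$ is $(n-1)$-connected, by the Hurewicz theorem
for its reduction mod~$p$.  Hence $X$ is connective, and
$\pi_0(X)/p \cong H_0(X) \cong \bF_p$.  A map $u$ that represents a
nonzero element of this group is a mod~$p$ homology isomorphism in
degrees below~$7$.  Its cofiber is therefore $6$-connected, and the
remaining claims follow.
\end{proof}

From now on each admissible spectrum is given such a map~$u$.  We set
$$
R = \Ext_A(C, \bF_p) = \Ext_B(\bF_p, \bF_p) \,,
$$
write $\iota \colon E_2(S) \to R$ for the restriction homomorphism, and
abbreviate $D_F$ to $D$ when $F$ is the sphere.  By Lemma~\ref{lem:unit},
$i^* u_*$ is a nonzero multiple of~$\iota$.

\section{The invariant at the prime $2$}
\label{sec:two}

Let $p=2$.  The module $C$ is realized by the topological modular forms
spectrum~$tmf$, so it gives no obstruction on its own.  We will show
instead that if $\kappa(X)$ were zero, then the classes coming from $K$
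would violate the Leibniz rule.  We first collect the calculations that
are needed.

\begin{proposition}[\cite{SI67}, {\cite[\S3.5]{BR21}}] \label{prop:R}
The algebra $R = \Ext_{A(2)}(\bF_2, \bF_2)$ contains classes in the
following bidegrees.
$$
\begin{array}{c|ccccccccc}
& h_0 & h_1 & h_2 & c_0 & w_1 & \alpha & \beta & d_0 & g \\
\hline
s & 1 & 1 & 1 & 3 & 4 & 3 & 3 & 4 & 4 \\
t-s & 0 & 1 & 3 & 8 & 8 & 12 & 15 & 14 & 20
\end{array}
$$
\begin{enumerate}
\item
Multiplication by $w_1$ is injective, $h_2^2 \ne 0$ and $h_0 g \ne 0$.
\item
$h_0 \beta = h_2 \alpha$, $h_0^2 d_0 = h_2^2 w_1$ and $d_0^2 = g w_1$.
\item
$R^{5,16} = \bF_2\{h_2 w_1\}$, $R^{5,19} = \bF_2\{h_0 d_0\}$ and
$R^{7,30} = \bF_2\{\beta w_1\}$.
\item
$R^{s,t} = 0$ for $(s,t) = (1,3)$, $(2,9)$, $(3,12)$ and $(6,19)$.
\end{enumerate}
\end{proposition}

\begin{proposition}[{\cite[Lem.~3.8, Prop.~3.9]{BR22}}, \cite{Dav75}]
\label{prop:D}
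\leavevmode
\begin{enumerate}
\item
The homomorphism $D \colon \Ext_A(\Sigma^{-1} K, \bF_2) \to R$ is
$R$-linear.  Its kernel is the free $\bF_2[h_0, w_1]$-module on one class
in stem~$7$ and filtration~$1$.
\item
$\cok(D) = \bF_2[h_0, w_1] \oplus
\bF_2[w_1]\{h_1, h_1^2, h_2, h_0 h_2, h_0^2 h_2, c_0, h_1 c_0\}$.
\item
An extension of $\Sigma^{-1} K$ by $C$ is either split or equivalent to
$(E_j)$.  The module $H^*(j)$ is not isomorphic to
$C \oplus \Sigma^{-1} K$.
\end{enumerate}
\end{proposition}

\begin{proposition}[\cite{MT67}, {\cite[Ch.~1, Ch.~11]{BR21}}]
\label{prop:sphere}
There are classes $y \in E_2^{7,30}(S)$ and $Pd_0 \in E_2^{8,30}(S)$ with
$$
d_2(y) = h_0 Pd_0 \,, \qquad d_2(Pd_0) = 0 \,, \qquad
\iota(y) = \beta w_1 \,, \qquad \iota(Pd_0) = d_0 w_1 \,.
$$
\end{proposition}

The class $y$ is usually called~$i$.  The value of $\iota(y)$ can also
be read off from the other three formulas.  Since $\iota$ is induced by
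the unit of $tmf$, we have $d_2(\iota(y)) = h_0 d_0 w_1 \ne 0$, and
$\beta w_1$ is the only nonzero class in its bidegree.

\begin{lemma} \label{lem:Dbar}
Let $X$ be admissible, and let $N = \im(q^*) \subset E_2(X)$.  There is a
homomorphism
$$
\bar D \colon N^{s,t} \longto R^{s+2,t+1}
$$
with $\bar D q^* = D$.  It satisfies $\bar D(z x) = \iota(z) \bar D(x)$
for $z \in E_2(S)$ and $x \in N$.  It is injective in all even stems, and
in stem~$15$ and filtration~$3$.
\end{lemma}

\begin{proof}
The kernel of $q^*$ is the image of the connecting homomorphism
of~$(E_X)$, which depends only on the class of this extension.  If $(E_X)$
is split then $q^*$ is injective.  Otherwise $\ker(q^*)$ is the same as
for~$j$, by Proposition~\ref{prop:D}(3).  For $j$ we have
$D = i^* d_2 q^*$, by Theorem~\ref{thm:BR} applied to~\eqref{eq:j}.  In
either case $\ker(q^*) \subset \ker(D)$, so $\bar D$ is well defined.

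The module $K$ is induced up from $A(2)$, so $E_2(S)$ acts on
$\Ext_A(\Sigma^{-1} K, \bF_2)$ through~$\iota$.  The remaining claims now
follow from Proposition~\ref{prop:D}(1), since $\ker(D)$ lies in the stems
$8n+7$ and filtrations $s \ge 4n+1$.
\end{proof}

By Proposition~\ref{prop:D}(2) the cokernel of $D$ vanishes in stems
$12$, $14$ and~$15$.  We can therefore choose classes
$$
x_\alpha \in N^{1,14} \,, \qquad
x_\beta \in N^{1,17} \,, \qquad
x_d \in N^{2,17}
$$
that $\bar D$ maps to $\alpha$, $\beta$ and $d_0$, respectively.  They lie
in stems $13$, $16$ and~$15$.

\begin{lemma} \label{lem:cycles}
If $\kappa(X) = 0$, then $d_2(x_\alpha) = d_2(x_\beta) = d_2(x_d) = 0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:kappa} we have $d_2(N) \subset N$, so we may
apply $\bar D$ to each of the three differentials.

The class $d_2(x_\alpha)$ lies in stem~$12$, and
$\bar D(d_2 x_\alpha)$ lies in $\im(D) \cap R^{5,16}$.  This intersection
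is zero, since $h_2 w_1$ is nonzero in $\cok(D)$.  The class $d_2(x_d)$
lies in stem~$14$, and $\bar D(d_2 x_d)$ lies in $R^{6,19} = 0$.  Since
$\bar D$ is injective in even stems, $d_2(x_\alpha)$ and $d_2(x_d)$ are
both zero.

The classes $h_0 x_\beta$ and $h_2 x_\alpha$ lie in stem~$16$ and have the
same image under~$\bar D$.  Hence they are equal, and
$$
h_0 \, d_2(x_\beta) = h_2 \, d_2(x_\alpha) = 0 \,.
$$
The class $d_2(x_\beta)$ lies in stem~$15$ and filtration~$3$.  If it were
nonzero, then its image under $\bar D$ would be the nonzero class
$h_0 d_0$ of $R^{5,19}$.  This would give
$\bar D(h_0 \, d_2 x_\beta) = h_0^2 d_0 = h_2^2 w_1 \ne 0$, a
contradiction.
\end{proof}

\begin{proposition} \label{prop:two}
If $p=2$ and $X$ is admissible, then $\kappa(X) \ne 0$.
\end{proposition}

\begin{proof}
The products $y \cdot x_d$ and $Pd_0 \cdot x_\beta$ lie in $N$, in
stem~$38$ and filtration~$9$, and $\bar D$ maps both of them to
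$\beta d_0 w_1$.  By Lemma~\ref{lem:Dbar},
$$
y \cdot x_d = Pd_0 \cdot x_\beta \,.
$$
Suppose that $\kappa(X) = 0$.  The Adams spectral sequence for $X$ is a
module over that for~$S$.  By Proposition~\ref{prop:sphere} and
Lemma~\ref{lem:cycles}, applying $d_2$ to the two sides gives
$h_0 Pd_0 \cdot x_d = 0$.  However,
$$
\bar D(h_0 Pd_0 \cdot x_d) = h_0 d_0^2 w_1 = h_0 g w_1^2 \ne 0
$$
by Proposition~\ref{prop:R}.  Hence $\kappa(X) \ne 0$.
\end{proof}

\section{The invariant at odd primes}
\label{sec:odd}

Let $p$ be odd, and set $m = 2p(p-1)$.  In this case the differential
that solves the mod~$p$ Hopf invariant one problem is enough.

\begin{proposition}[\cite{Liu62}, {\cite[Prop.~5.4]{BR22}}]
\label{prop:oddinput}
\leavevmode
\begin{enumerate}
\item
Let $a_0 \in E_2^{1,1}(S)$ and $h_1 \in E_2^{1,m}(S)$ be dual to the
Bockstein and to~$P^p$, and let $b_0 \in E_2^{2,m}(S)$ be the class that
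restricts to the polynomial generator in the cohomology of
$\bF_p[P^1]/((P^1)^p)$.  Then $d_2(h_1)$ is a unit multiple of $a_0 b_0$.
\item
In $R = \Ext_{A(1)}(\bF_p, \bF_p)$ we have $R^{1,1} = \bF_p\{v_0\}$,
$R^{1,m} = 0$, $R^{2,m} = \bF_p\{b\}$ and $v_0 b \ne 0$.
\end{enumerate}
\end{proposition}

\begin{proposition} \label{prop:odd}
If $p$ is odd and $X$ is admissible, then $\kappa(X) \ne 0$.
\end{proposition}

\begin{proof}
Since $\iota(h_1) \in R^{1,m} = 0$, the class $u_*(h_1)$ lies in
$\ker(i^*)$.  The classes $a_0$ and $b_0$ restrict nontrivially to~$A(1)$,
so $\iota(a_0 b_0)$ is a unit multiple of $v_0 b$.  By naturality,
$i^* d_2 u_*(h_1)$ is a unit multiple of $v_0 b$, and is therefore
nonzero.  Thus $d_2$ does not preserve $\ker(i^*)$, and the result follows
from Proposition~\ref{prop:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:d2}]
The scalar $c$ in Proposition~\ref{prop:kappa} is nonzero, by
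Propositions~\ref{prop:two} and~\ref{prop:odd}.
\end{proof}

\section{The mod~$p$ reduction of an admissible spectrum}
\label{sec:modp}

Let $p$ be any prime, and let $V = S \cup_p e^1$ be the Moore spectrum.
For an $A$-module $M$ we write
$$
\mathcal{E}(M) = \Ext_A(M \otimes H^*(V), \bF_p) \,,
$$
so that $\mathcal{E}(H^*(W)) = E_2(W \wedge V)$ and
$D_V \colon \mathcal{E}(\Sigma^{-1} K) \to \mathcal{E}(C)$.

\begin{proposition}[\cite{Ada66}, \cite{DM81}] \label{prop:v}
There is a self-map $v$ of $V$ that induces an isomorphism in $K$-theory
and has the following properties.
\begin{enumerate}
\item
For $p=2$ it has degree~$8$ and Adams filtration~$4$, and acts on
$E_2(ko \wedge V)$ and $E_2(ksp \wedge V)$ as multiplication by~$w_1$.
\item
For $p$ odd it has degree~$2p-2$ and Adams filtration~$1$, and acts on
$E_2(\ell \wedge V) = \bF_p[v_1]$ as multiplication by~$v_1$.
\end{enumerate}
\end{proposition}

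The class in $\Ext_A(H^*(V), H^*(V))$ that detects $v$ acts on each
$\mathcal{E}(M)$ by Yoneda composition.  We denote this operator by~$v$
as well.  It is natural in $M$ and commutes, up to sign, with connecting
homomorphisms.  For $M = H^*(W)$ it comes from a map of Adams spectral
sequences, which converges to the action of $v$ on $\pi_*(W \wedge V)$.

For $p=2$ we write $x[0]$ for the image of a class $x$ on the bottom cell
of~$V$, and $x[1]$ for a class that projects to $x$ on the top cell.

\begin{proposition} \label{prop:DV}
The homomorphism $D_V$ is injective, and there is a short exact sequence
\begin{equation} \label{eq:cok}
0 \to E_2^{s-1,t}(k' \wedge V) \longto \cok(D_V)^{s,t}
	\longto E_2^{s,t}(k \wedge V) \to 0
\end{equation}
that is compatible, up to sign, with the action of~$v$.  The outer terms
are finitely generated free $\bF_p[v]$-modules.  For $p=2$ they have bases
represented by
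\begin{gather*}
h_2[0] \,,\ h_2^2[1] \,,\ h_1 \cdot h_2^2[1] \,,\ h_1^2 \cdot h_2^2[1] \,,\
c_0[1] \,,\ h_1 \cdot c_0[1] \\
\text{and} \qquad
1[0] \,,\ h_1[0] \,,\ h_1^2[0] \,,\ h_1[1] \,,\ h_1 \cdot h_1[1] \,,\
h_1^2 \cdot h_1[1] \,,
\end{gather*}
respectively.  For $p$ odd each has one generator, represented by the
class dual to $P^1$ on the bottom cell and by the bottom class,
respectively.
\end{proposition}

\begin{proof}
Let $I = \im(\psi^*)$, and split~\eqref{eq:2ext} into two short exact
sequences.  Up to sign and regrading, $D_V$ is the composite of their
connecting homomorphisms
$$
\delta' \colon \mathcal{E}(K) \longto \mathcal{E}(I)
\qquad\text{and}\qquad
\delta \colon \mathcal{E}(I) \longto \mathcal{E}(C) \,.
$$
Suppose that $\mathcal{E}(I) \to E_2(k' \wedge V)$ and
$\mathcal{E}(C) \to E_2(k \wedge V)$ are surjective.  Then $\delta'$ and
$\delta$ are injective, with cokernels $E_2(k' \wedge V)$ and
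$E_2(k \wedge V)$.  This gives the injectivity of $D_V$ and the
sequence~\eqref{eq:cok}.

For $p=2$ the two surjectivity statements are proved in
\cite[Lem.~4.4]{BR22}, and the listed classes are identified there and in
\cite[Prop.~4.1]{BR22} as $\bF_2[w_1]$-bases for the outer terms.  They
are $\bF_2[v]$-bases by Proposition~\ref{prop:v}.

For $p$ odd, $E_2(k' \wedge V)$ and $E_2(k \wedge V)$ are free
$\bF_p[v]$-modules on their bottom classes.  The surjections
$H^*(k') \to I$ and $H^*(k) \to C$ are isomorphisms in the bottom degree,
so these classes lie in the images in question.  Surjectivity follows by
$v$-linearity.  The image under $\delta$ of the bottom class of
$\mathcal{E}(I)$ is a nonzero element of $\mathcal{E}(C)^{1,2p-2}$, and
this group is generated by the class dual to $P^1$ on the bottom cell.
\end{proof}

The augmentation $C \to \bF_p$ induces a homomorphism
$$
\rho \colon E_2(V) = \mathcal{E}(\bF_p) \longto \mathcal{E}(C)
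	\longto \cok(D_V) \,,
$$
which does not involve~$X$.  The next lemma is a form of the detection of
the $v_1$-periodic families by~$j$, which goes back to Adams and Mahowald.

\begin{lemma} \label{lem:rho}
Every element of $\cok(D_V)$ is the image under $\rho$ of an infinite
cycle.
\end{lemma}

\begin{proof}
The infinite cycles in $E_2(V)$ are closed under the action of~$v$, so it
suffices to consider the generators in Proposition~\ref{prop:DV}.  For $p$
odd these are the images of the classes that detect $1$ and $\alpha_1$ on
the bottom cell.

For $p=2$ the infinite cycles are also closed under multiplication
by~$h_1$, so we need only consider $1[0]$, $h_2[0]$, $h_1[1]$, $h_2^2[1]$
and~$c_0[1]$.  The first two come from the infinite cycles $1$ and $h_2$
in $E_2(S)$.  Since $h_0$ annihilates $h_1$, $h_2^2$ and $c_0$ in
$E_2(S)$, there are classes $h_1[1]$, $h_2^2[1]$ and $c_0[1]$ in $E_2(V)$,
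in bidegrees $(s,t) = (1,3)$, $(2,9)$ and $(3,12)$.  By
Proposition~\ref{prop:R}(4) the classes with these names in
$\mathcal{E}(C)$ are determined by their projections to the top cell.
Hence they are the images of the classes in $E_2(V)$.  The latter are
infinite cycles because $E_2(V)$ vanishes above filtration~$1$ in
stem~$1$, above filtration~$2$ in stem~$6$, and above filtration~$4$ in
stem~$8$.
\end{proof}

\begin{theorem} \label{thm:modp}
Let $X$ be admissible.  Then $i^*$ induces an isomorphism
$$
E_3(X \wedge V) = E_\infty(X \wedge V) \cong \cok(D_V) \,.
$$
Furthermore:
\begin{enumerate}
\item
The group $\pi_n(X \wedge V)$ is finite.  Its order does not depend
on~$X$, and is bounded as a function of~$n$.
\item
The self-map $v$ acts injectively on $\pi_*(X \wedge V)$.
\item
The homomorphism $u_* \colon \pi_*(V) \to \pi_*(X \wedge V)$ is
surjective.
\end{enumerate}
\end{theorem}

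\begin{proof}
By Theorem~\ref{thm:d2} and Proposition~\ref{prop:DV}, the composite
$i^* d_2 q^* = \pm c D_V$ is injective.  In particular $q^*$ is injective,
so the long exact sequence of $(E_X)$ reduces to
$$
0 \to \mathcal{E}(\Sigma^{-1} K) \overset{q^*}\longto E_2(X \wedge V)
	\overset{i^*}\longto \mathcal{E}(C) \to 0 \,.
$$
Let $N = \im(q^*)$.  Then $d_2$ is injective on $N$, and $i^*$ maps
$d_2(N)$ isomorphically onto $\im(D_V)$.  By Lemma~\ref{lem:rho} we can
choose a bigraded subspace $Q \subset E_2(V)$ that consists of infinite
cycles and that $\rho$ maps isomorphically to $\cok(D_V)$.  By
Lemma~\ref{lem:unit}, $i^* u_*$ maps $Q$ isomorphically to a complement of
$\im(D_V)$ in $\mathcal{E}(C)$.  Hence
$$
E_2(X \wedge V) = N \oplus d_2(N) \oplus u_*(Q) \,.
$$
The differential $d_2$ maps the first summand isomorphically to the
second, and vanishes on the second and third.  Thus $E_3(X \wedge V)$ is
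isomorphic to $u_*(Q)$.  It consists of infinite cycles, so there are no
further differentials.  Moreover, $i^*$ maps the $d_2$-cycles
isomorphically to $\mathcal{E}(C)$ and the $d_2$-boundaries to
$\im(D_V)$.  This gives the asserted isomorphism, and shows that it
commutes with~$v$.

The spectrum $X \wedge V$ is bounded below with finite homotopy groups, so
the spectral sequence converges, with a finite filtration in each stem.
Claims~(1) and~(2) hold because $\cok(D_V)$ is a finitely generated free
$\bF_p[v]$-module.  Claim~(3) holds because
$E_\infty(V) \to E_\infty(X \wedge V)$ is surjective.
\end{proof}

\section{Comparison with the image-of-$J$ spectrum}
\label{sec:comparison}

Let $L$ denote localization with respect to~$K(1)$.  The idea of
recovering a connective spectrum with finitely presented cohomology from
its chromatic localization is due to Mahowald and Rezk~\cite{MR99}.  We
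need only the following classical facts.

\begin{proposition}[\cite{Bou79}, \cite{Mah81}, \cite{Mil81}]
\label{prop:K1}
\leavevmode
\begin{enumerate}
\item
For every spectrum $W$ there is a natural isomorphism
$$
v^{-1} \pi_*(W \wedge V) \cong \pi_*(LW \wedge V) \,.
$$
\item
The spectra $Lk$ and $Lk'$ are both equivalent to $2$-complete $KO$ for
$p=2$, and to the $p$-complete periodic Adams summand for $p$ odd.
\item
The unit $S \to j$ induces an equivalence $LS \simeq Lj$.
\end{enumerate}
\end{proposition}

\begin{lemma} \label{lem:T}
The cofiber $T$ of $j \to Lj$ has $\pi_n(T) = 0$ for all $n \ge 2$.
\end{lemma}

\begin{proof}
The cofiber of $k \to Lk$ has homotopy only in negative degrees.  The
cofiber of $k' \to Lk'$ has homotopy only in degrees $n \le 2$.
By~\eqref{eq:j}, $T$ is the fiber of a map from the first of these
cofibers to the second.
\end{proof}

\begin{proposition} \label{prop:K1equiv}
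If $X$ is admissible, then $Lu \colon LS \to LX$ is an equivalence.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:modp}(3) the homomorphism
\begin{equation} \label{eq:periodic}
u_* \colon v^{-1} \pi_n(V) \longto v^{-1} \pi_n(X \wedge V)
\end{equation}
is surjective for each~$n$.  By parts~(1) and~(2) of the same theorem, its
target is a finite group whose order is the same for all admissible~$X$.
For $X = j$ the homomorphism~\eqref{eq:periodic} is an isomorphism, by
Proposition~\ref{prop:K1}.  Hence the source and target have the same
order, and \eqref{eq:periodic} is an isomorphism for every admissible~$X$.
By Proposition~\ref{prop:K1}(1), $Lu \wedge V$ is an equivalence.  The
result follows, since $K(1)$-local spectra are $p$-complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $W$ be the cofiber of $u \colon S \to X$.  It is $6$-connected by
Lemma~\ref{lem:unit}, and $K(1)$-acyclic by
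Proposition~\ref{prop:K1equiv}.  The function spectrum $F(W, Lj)$ is
therefore trivial, so that
$$
F(W, j) \simeq \Sigma^{-1} F(W, T) \,.
$$
By Lemma~\ref{lem:T} the right hand side has trivial homotopy in degrees
$n \ge -6$.  It follows that
$$
u^* \colon \Map(X, j) \longto \Map(S, j)
$$
is an equivalence of spaces.  Hence the unit of $j$ extends to a map
$\varphi \colon X \to j$, and the space of such extensions is
contractible.

The composite
$$
\pi_n(V) \overset{u_*}\longto \pi_n(X \wedge V)
	\overset{\varphi_*}\longto \pi_n(j \wedge V)
$$
is surjective, by Theorem~\ref{thm:modp}(3) applied to~$j$.  Thus
$\varphi_*$ is a surjection between finite groups, and these have the same
order by Theorem~\ref{thm:modp}(1).  Hence $\varphi \wedge V$ is an
equivalence.  Since $X$ and $j$ are $p$-complete, $\varphi$ is an
equivalence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:integral}]
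For each prime $p$ the completion $X^\wedge_p$ is admissible, so
$\pi_*(X) \otimes \bZ_p \cong \pi_*(j)$.  Hence $X$ is connective,
$\pi_0(X) \cong \bZ$, and $\pi_n(X)$ is finite for $n>0$.  Choose a
generator of $\pi_0(X)$.  The arithmetic square exhibits $X$ as the
homotopy pullback of
$$
\prod_p X^\wedge_p \longto H(\hat\bZ \otimes \bQ) \longfrom H\bQ \,,
$$
where the left hand map is rationalization, and the right hand map takes
$1$ to the image of the chosen generator.  The same applies to~$X'$.
Theorem~\ref{thm:unique} provides equivalences
$X^\wedge_p \simeq (X')^\wedge_p$ that respect the chosen generators.
Their product identifies the two diagrams, and therefore also their
homotopy pullbacks.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rings}]
Let $X$ be an admissible $\mathbb{E}_n$-ring spectrum, and let $u$ be its
unit map.  By Theorem~\ref{thm:unique} and Lemma~\ref{lem:T}, the map
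$X \to LX$ is an isomorphism on homotopy groups in degrees at least~$2$.
Hence $X$ is the homotopy pullback of the diagram of $\mathbb{E}_n$-ring
spectra
$$
\tau_{\ge0} LX \longto \tau_{\le1} \tau_{\ge0} LX
	\longfrom \tau_{\le1} X \,.
$$
By Lemma~\ref{lem:unit} and Proposition~\ref{prop:K1equiv}, the
$\mathbb{E}_n$-ring map $u$ induces an equivalence to this diagram from
the corresponding diagram for~$S$.  The latter does not depend on~$X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:K}]
Suppose that $W$ is bounded below, with $H^*(W) \cong K$.  Since
$H^*(tmf) \cong C$, the $2$-completion of $tmf \vee \Sigma^{-1} W$ is
admissible, with cohomology $C \oplus \Sigma^{-1} K$.  By
Theorem~\ref{thm:unique} it is equivalent to~$j$, which contradicts
Proposition~\ref{prop:D}(3).
\end{proof}

\end{document}
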